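\documentclass{amsart}

\usepackage{amsthm, amsfonts, amssymb, amsmath, times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calO}{{\mathcal O}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Pic}{\operatorname{Pic}}
\def\geq{\geqslant}
\def\leq{\leqslant}

\begin{document}

\title[Wonderful rays from a cubic]{Wonderful rays from one cubic and one collision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ciliberto, Miranda and Ro\'e on irrational nef rays of self-intersection zero on very general blowups of the plane. One explicit family of classes gives all three of its assertions. The tools are adjunction, B\'ezout's theorem and the Cauchy--Schwarz inequality.
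\end{abstract}

\maketitle

\section*{Introduction}

Let $X_s$ denote the complex projective plane blown up at $s$ very general points. On $X_s$, or on any blowup of the plane at distinct points, we write $H$ for the class of a line, $E_i$ for the exceptional curves, and
\[
L_d(m_1,\dots,m_s)=dH-\sum_i m_iE_i
\]
for the class of real \emph{degree} $d$ and real \emph{multiplicities} $m_i$. An exponent on a multiplicity indicates repetition, so the canonical class is $K_s=-L_3(1^s)$.

A class is \emph{nef} if it meets every curve non-negatively. The ray it spans is \emph{irrational} if it contains no nonzero integral class. Following \cite{CHMR13}, a ray is \emph{wonderful} if it is nef, irrational and of self-intersection zero; such a ray lies on the boundary of both the nef cone and the Mori cone. A ray is \emph{De Fernex negative} if it has negative intersection with
\[
F_s=\sqrt{s-1}\,H-\sum_i E_i.
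\]
On this side of the hyperplane $F_s^\perp$ the Mori cone is conjectured to be round (see \cite{DeF10}, \cite{CHMR13}), and wonderful rays there are evidence for the conjecture. We prove the following.

\begin{theorem}\label{thm:main}
There is a wonderful ray on $X_s$, with positive degree and positive multiplicities, for every $s\geq 10$. If $s\geq 13$, it can be chosen to meet $K_s$ positively. If $s\geq 13$ and $k^2+2\leq s\leq k^2+5$ for some positive integer $k$, it can be chosen to be De Fernex negative.
\end{theorem}

This contains the main theorem of Ciliberto, Miranda and Ro\'e \cite[Theorem 1]{CMR22}, whose third assertion covers $s=14=3^2+5$, $s=k^2+4\geq 13$ and $s=k^2+2\geq 18$.

The proof in \cite{CMR22} finds the dominant eigenvectors of two families of Cremona maps. It then \emph{uncollides} a point, that is, replaces a point of multiplicity $m$ by $r^2$ points of multiplicity $m/r$. To see that the result is nef, it shows that a sequence of approximating linear systems and all their multiples are empty. This uses matching conditions on a reducible surface and Nagata's theorem \cite{N59} for a square number of points.

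Earlier, de Fernex \cite[Corollary 4.3]{DeF10} had shown, by specializing the points to a cubic, that all classes of positive degree and self-intersection zero in $K_{10}^\perp$ are nef. The sequel \cite{CMR23} to \cite{CMR22} is the work closest to ours. It reproves de Fernex's result by Cremona reduction and uncollides, obtaining $8$-dimensional spheres of nef rays. Its De Fernex negative examples, for $s=k^2+4$, still rest on the rays computed in \cite{CMR22}.

More recently, a proof of Nagata's conjecture has appeared in \cite{OAI26}, with simplified accounts in \cite{T26}, \cite{I26} and \cite{M26}. It makes $L_{\sqrt s}(1^s)$ a De Fernex negative wonderful class for every non-square $s\geq 10$. These accounts degenerate the whole space of forms of a given degree to a space of monomials, and then solve an interpolation problem for a lattice polygon. We use none of these results.

Our rays are spanned by the classes
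\begin{equation}\label{eq:W}
W=L_d\Bigl(\bigl(\tfrac{d-2}{r}\bigr)^{r^2},\,2^n,\,1+x_1,\dots,1+x_9\Bigr),
\qquad s=r^2+n+9,
\end{equation}
where $r\geq 1$ and $n\geq 0$ are integers, and the real numbers $d,x_1,\dots,x_9$ satisfy
\begin{equation}\label{eq:x}
\sum_i x_i^2=1,\qquad \sum_i x_i=2d-2n-7.
\end{equation}
For $r=1$ we place the points on a cubic, as de Fernex does. The key observation is that the cubic together with $n$ lines is a divisor of self-intersection $-1$ whose components are orthogonal to $W$; nefness then follows from adjunction. For $r>1$ we uncollide the first point, as in \cite{CMR22}. We need only that this operation preserves nefness, which can be proved directly for real classes. Since $d$ is free to move in an interval, irrationality is immediate, and De Fernex negativity can be tested at an integer value of $d$. No Cremona maps, approximating linear systems or matching conditions are needed. (Accordingly, we do not reprove the auxiliary emptiness statements of \cite{CMR22}.)

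The first two sections contain one lemma each. The third proves the first two assertions of Theorem \ref{thm:main}, and the fourth proves the last.

\section{Collisions and nef classes}

The configurations of $s$ distinct points that admit a plane curve of degree $e$ with multiplicities at least $b_1,\dots,b_s$ form a Zariski closed set, since they are defined by a rank condition. Very general points avoid every such set that is proper. So if such a curve exists for very general points, then one exists for any $s$ distinct points.

The following lemma is essentially a case of Biran's gluing theorem \cite{B99}. We include an elementary proof.

\begin{lemma}\label{lem:collision}
Suppose that $L_d(m,m_1,\dots,m_\ell)$ is nef on the blowup $Y$ of the plane at some distinct points $p_0,\dots,p_\ell$. Then $L_d((m/r)^{r^2},m_1,\dots,m_\ell)$ is nef on $X_{r^2+\ell}$ for every integer $r\geq 1$.
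\end{lemma}

\begin{proof}
Nefness on $Y$ gives $m,m_i\geq 0$, which takes care of the exceptional curves. Consider then a plane curve of degree $e$ with multiplicities $a_1,\dots,a_{r^2},b_1,\dots,b_\ell$ at the very general points.

Take coordinates $(u,v)$ centered at $p_0$ on an affine plane containing all the $p_i$, and let $q_1,\dots,q_{r^2}$ be the solutions of $u^r=v^r=1$. For each small $t>0$ there is a nonzero polynomial $f_t$ of degree at most $e$ with multiplicity at least $a_j$ at $tq_j$ and at least $b_i$ at $p_i$, for $i,j\geq1$. Let $\|\cdot\|$ denote the largest absolute value of a coefficient. Normalize so that $\|f_t\|=1$, and put
\[
g_t(u,v)=\frac{f_t(tu,tv)}{\|f_t(tu,tv)\|}.
\]
Along a suitable sequence $t\to 0$, the polynomials $f_t$ and $g_t$ converge to nonzero polynomials $f$ and $g$. Then $f$ has multiplicity at least $b_i$ at $p_i$, and $g$ has multiplicity at least $a_j$ at $q_j$.

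Let $\mu$ be the multiplicity of $f$ at $p_0$. Since $f$ has a nonzero term of degree $\mu$, there is $c>0$ with $\|f_t(tu,tv)\|\geq ct^\mu$ for all small $t$ in the sequence. The coefficients of $g_t$ in degrees greater than $\mu$ are therefore $O(t)$, so $\deg g\leq\mu$. A general member of the pencil spanned by $u^r-1$ and $v^r-1$ passes through all the $q_j$ and has no factor in common with $g$. Hence $\sum a_j\leq r\mu$ by B\'ezout's theorem.

Finally, $f$ shows that $L_e(\mu,b_1,\dots,b_\ell)$ is effective on $Y$. Therefore
\[
de\geq m\mu+\sum_i m_ib_i\geq \frac mr\sum_j a_j+\sum_i m_ib_i.\qedhere
\]
\end{proof}

\section{Nef classes from a cubic}

\begin{lemma}\label{lem:cubic}
Let $n\geq 0$ be an integer and let $d,x_1,\dots,x_9$ satisfy \eqref{eq:x}. Then
\[
D=L_d(d-2,\,2^n,\,1+x_1,\dots,1+x_9)
\]
is nef on the blowup $Y$ of the plane at suitable distinct points $p_0,\dots,p_{n+9}$, and it satisfies $D^2=D\cdot K_Y=0$.
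\end{lemma}

\begin{proof}
By \eqref{eq:x}, the sum of the multiplicities and the sum of their squares are
\[
(d-2)+2n+9+\sum x_i=3d,\qquad (d-2)^2+4n+10+2\sum x_i=d^2.
\]
So $D\cdot K_Y=D^2=0$. Also $d\geq n+2>0$, because $|\sum x_i|\leq 3$.

Choose the points on a smooth cubic, in such a way that $\calO(1),\calO(p_0),\dots,\calO(p_{n+9})$ are linearly independent over $\bbZ$ in its Picard group. This can be done one point at a time, since only countably many points are excluded at each step. The proper transform $\Gamma$ of the cubic has class $-K_Y$, and the restriction map $\Pic(Y)\to\Pic(\Gamma)$ is injective. In particular no curve on $Y$ is disjoint from $\Gamma$, and no three of the points are collinear.

For $1\leq i\leq n$, let $\Lambda_i$ be the proper transform of the line $p_0p_i$; its class is $H-E_0-E_i$. Put
\[
G=\Gamma+\Lambda_1+\dots+\Lambda_n .
\]
We have $D\cdot\Gamma=0$ and $D\cdot\Lambda_i=d-(d-2)-2=0$. The $\Lambda_i$ are disjoint $(-1)$-curves with $\Lambda_i\cdot\Gamma=1$, so
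\[
G^2=-(n+1)+2n-n=-1.
\]

Now let $C$ be an irreducible curve that is not a component of $G$. Then $C\cdot G\geq C\cdot\Gamma\geq 1$, and adjunction gives $C^2\geq C\cdot\Gamma-2\geq -1$. Hence the effective divisor $C'=C+(C\cdot G)G$ satisfies
\[
(C')^2=C^2+(C\cdot G)^2\geq 0.
\]
By the Cauchy--Schwarz inequality, two classes of non-negative degree and non-negative self-intersection meet non-negatively. Thus $D\cdot C=D\cdot C'\geq 0$.
\end{proof}

\begin{remark}
For $n=0$ these are de Fernex's classes, and the number $C^2+(C\cdot K_Y)^2$ occurs as a discriminant in \cite{DeF10}. For $n>0$ they are pulled back from the surface obtained by contracting the $\Lambda_i$, and they form one of the spheres of \cite[Theorem 1]{CMR23}. What we add is the direct proof and the choice of a sphere that serves for every case of Theorem \ref{thm:main}.
\end{remark}

\section{Wonderful rays in $K_s^\perp$ and in $K_s^+$}

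\begin{proposition}\label{pro:W}
Let $r\geq 1$ and $n\geq 0$ be integers, and let $s=r^2+n+9$. For every irrational $d$ with $n+2<d<n+5$, the equations \eqref{eq:x} have a solution, and the class $W$ of \eqref{eq:W} spans a wonderful ray on $X_s$. Its multiplicities are positive, and their sum is
\[
\sigma(d)=3d+(r-1)(d-2).
\]
\end{proposition}

\begin{proof}
A solution exists because $\sum x_i$ takes every value in $[-3,3]$ on the unit sphere. By Lemmas \ref{lem:collision} and \ref{lem:cubic}, $W$ is nef. Passing from $D$ to $W$ preserves the sum of the squares of the multiplicities and adds $(r-1)(d-2)$ to their sum. This gives $W^2=0$ and the formula for $\sigma(d)$.

The ray is irrational because the ratio of the first multiplicity to the degree is $(1-2/d)/r$. A multiplicity could fail to be positive only if some $x_i=-1$. In that case the other $x_j$ would vanish, and $d=n+3$ would be rational.
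\end{proof}

We have $W\cdot K_s=\sigma(d)-3d=(r-1)(d-2)$. Taking $(r,n)=(1,s-10)$ and $(r,n)=(2,s-13)$ gives the following.

\begin{corollary}\label{cor:K}
For every $s\geq 10$, one of the classes $W$ spans a wonderful ray with $W\cdot K_s=0$. For every $s\geq 13$, one of them spans a wonderful ray with $W\cdot K_s>0$.
\end{corollary}

\section{Wonderful rays that are De Fernex negative}

As in \cite{CMR22}, for $s$ slightly larger than $k^2$ we take $r=k-1$.

\begin{corollary}\label{cor:F}
Let $s=k^2+1+a\geq 13$, where $k$ is a positive integer and $a\in\{1,2,3,4\}$. Put $r=k-1$ and $n=2k+a-9$. Then the wonderful ray of Proposition \ref{pro:W} lies on $X_s$, and it is De Fernex negative for all irrational $d<n+5$ close enough to $n+5$.
\end{corollary}

\begin{proof}
Since $s\geq 13$, either $k\geq 4$, or $k=3$ and $a\geq 3$. So $r\geq2$ and $n\geq 0$, and $r^2+n+9=s$. The number $W\cdot F_s=d\sqrt{s-1}-\sigma(d)$ is continuous in $d$, so it suffices to show that it is negative at $d=n+5=2k+a-4$. At this value $\sigma(d)=kd+a$, and
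\[
\sigma(d)^2-(s-1)d^2=(kd+a)^2-(k^2+a)d^2=a^2+ad(4-a)>0.\qedhere
\]
\end{proof}

Proposition \ref{pro:W} and Corollaries \ref{cor:K} and \ref{cor:F} together prove Theorem \ref{thm:main}.

\begin{remark}
The two lemmas also give De Fernex negative wonderful rays for $s=k^2\geq16$, where the Nagata ray is rational. Take $n=k-4$ and $x=(\cos\theta,\sin\theta,0,\dots,0)$ in Lemma \ref{lem:cubic}. At $\theta=0$ we have $D=L_k(k-2,2^{k-3},1^8)$. For any $\theta$, apply Lemma \ref{lem:collision} with $r=k-2$ to the first point, and then with $r=2$ to each of the next $k-3$ points of $D$. The result is a nef class of self-intersection zero on $X_{k^2}$, and it tends to the De Fernex negative class $L_k(1^{k^2})$ as $\theta\to0$. Any sufficiently small $\theta$ with $\cos\theta+\sin\theta$ irrational gives the required ray. Combined with \cite{OAI26}, this yields De Fernex negative wonderful rays for every $s\geq 10$.
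\end{remark}

\end{document}
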